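\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\di}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Randomly curved quantum waveguides: a variational proof]
{Low lying eigenvalues of randomly curved quantum waveguides: a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
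We consider the Dirichlet Laplacian on a segment of a planar strip which is bent weakly, and by a random amount, in each periodicity cell. Borisov and Veseli\'c bounded its first eigenvalue from below in terms of the deviation from the maximally curved configuration. We give a short proof of their theorem by comparing two quadratic forms. It rests on one integration by parts and one trial function, and uses no resolvents and no perturbation series. It also gives a larger constant, and admits couplings of order $L^{-2}$ instead of $L^{-11/2}$, where $L$ is the length of the segment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

This paper concerns the first eigenvalue of a finite piece of a randomly curved quantum waveguide. The waveguide is a strip of width $\pi$ along a curve made of equally spaced bumps with amplitudes $\rho_j\in[0,\kappa]$. Bending lowers the bottom of the spectrum \cite{ES}, so one expects the eigenvalue to be smallest when all $\rho_j$ equal $\kappa$. The quadratic form, however, is not monotone in the $\rho_j$. Borisov and Veseli\'c \cite[Theorem 2.1]{BV13} proved that, for small $\kappa$, the eigenvalue of a segment of length $L$ exceeds that of the maximally curved one by at least an explicit multiple of $\kappa L^{-1}\sum_j(\kappa-\rho_j)$. A bound of this kind yields the initial scale estimate for the multiscale analysis of \cite{FS}.

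Earlier work on random waveguides treats random width \cite{KS}, random curvature \cite{N}, and random transversal shifts \cite{BV11}. Later the subject was placed in an abstract framework. The paper \cite{BGV} deals with weak perturbations which raise the spectral bottom, and \cite{B,BTV} with those which lower it, as curvature does. Of the later results, \cite[Theorem 2.5]{BTV} is the closest to the theorem considered here, cf.\ Section~\ref{s:comparison}.

Our purpose is to prove the theorem of \cite{BV13} directly. The Jacobian of the natural coordinates on the strip is affine in the transversal variable. Hence the first transversal mode interacts with any other function through a single explicit integral, see \eqref{eq:key}. This observation, and the type of trial function which we use, come from the proof by Goldstone and Jaffe \cite{GJ} that bent tubes have bound states; see also \cite{DE,KK}. There they give an upper bound on the lowest eigenvalue. The point of this paper is that they give the required lower bound as well. Indeed, the same integral measures both the energy gained by periodic bending and the cost of flattening one bump.

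Two further ingredients are borrowed. One is the boundary condition of Mezincescu \cite{M}. The other is the device, familiar from Temple's inequality and the Schur complement, of splitting off a reference ground state and controlling the remainder by the spectral gap. A quadratic form version of Temple's inequality was recently applied to waveguides with random Robin conditions, a monotone model, in \cite{ACNT}. The deterministic proof occupies Sections~\ref{s:forms}--\ref{s:proof}. It quotes only textbook facts: the variational principle, positivity of ground states, and the local Schauder estimate.

\section{Main deterministic results}\label{s:results}

Let $l\ge1$ and $0<a\le l$. Fix a real $g\in C^4(\RR)$ with $\operatorname{supp}g\subset[0,a]$ and $\|g\|_{C^4}=1$. We write $\|g\|$ and $\|g'\|$ for norms in $L_2(0,l)$. For $\kappa\ge0$ and a sequence $\rho=(\rho_j)_{j\in\ZZ}$ in $[0,\kappa]$ put
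\[
g_j(t):=g(t-jl),\qquad G:=\sum_{j\in\ZZ}\rho_jg_j,\qquad \theta_\rho:=\arctan G'.
\]
The constant sequences are denoted simply by $\kappa$ and $0$. For $N\in\NN$ let $L:=Nl$ and $\Pi_N:=(0,L)\times(0,\pi)$. The waveguide segment $D_\rho(N)$ is the image of $\Pi_N$ under
\begin{equation}\label{eq:coordinates}
\xi\mapsto x=\big(\xi_1,G(\xi_1)\big)+\xi_2\big(-\sin\theta_\rho(\xi_1),\cos\theta_\rho(\xi_1)\big).
\end{equation}
This map is a diffeomorphism for small $\kappa$, and it is the identity on the lines $\xi_1\in l\ZZ$. On the two curved sides $\xi_2=0$ and $\xi_2=\pi$ we always impose Dirichlet conditions.

Let $\lambda^{\per}(\kappa)$ be the lowest eigenvalue of $-\Delta$ on $D_\kappa(1)$ with periodic conditions at the two ends, and let $\psi>0$ be an associated eigenfunction, extended periodically. Set
\[
h(x_2):=\frac{\p_{x_1}\psi(0,x_2)}{\psi(0,x_2)},\qquad 0<x_2<\pi.
\]
This function is bounded by Lemma~\ref{l:periodic}. The operator $\cH(\rho,N)$ is $-\Delta$ on $D_\rho(N)$ with the Mezincescu condition $\p_{x_1}u=hu$ at both ends. Its quadratic form is
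\begin{equation}\label{eq:form}
\int_{D_\rho(N)}|\nabla u|^2\di x+\int_0^\pi h(x_2)\big(|u(0,x_2)|^2-|u(L,x_2)|^2\big)\di x_2,
\end{equation}
and its lowest eigenvalue is denoted by $\lambda(\rho,N)$.

\begin{theorem}\label{th:main}
There is an absolute constant $\delta_0>0$ with the following property. Let $a\le 6/5$, so that
\[
\beta:=\frac{128}{9(\pi^2+3a^2)}-1>0.
\]
Let $0\le c<\beta\|g'\|^2$ and $\delta:=\delta_0(\beta\|g'\|^2-c)$. If $\kappa\le\delta L^{-2}$ and $0\le\rho_j\le\kappa$ for all $j$, then
\begin{equation}\label{eq:main}
\lambda(\rho,N)-\lambda^{\per}(\kappa)\ge c\,\frac{\kappa}{L}\sum_{j=0}^{N-1}(\kappa-\rho_j).
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.1]{BV13}, which is the following statement.

\begin{corollary}\label{c:BV}
Let $a<\pi^3/32$ and
\[
C_{lb}:=\frac{\|g'\|^2}{4}\Big(\frac{\pi}{2}-\frac{16a}{\pi^2}\Big).
\]
There is $\delta=\delta(a,g)>0$, independent of $\rho$, $l$ and $N$, such that \eqref{eq:main} holds with $c=C_{lb}$ whenever $\kappa\le\delta L^{-11/2}$ and $0\le\rho_j\le\kappa$.
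\end{corollary}

\begin{proof}
We have $a<1$, $L^{-11/2}\le L^{-2}$ and $\|g'\|>0$. Since $\pi^2<10$ and $128/9>14$,
\[
0<\frac{C_{lb}}{\|g'\|^2}=\frac\pi8-\frac{4a}{\pi^2}<\frac25(1-a)\le\frac{4-3a^2}{10+3a^2}<\beta .
\]
Here the non-strict inequality is equivalent to $a(6a^2-21a+20)\ge0$, and the quadratic factor has no real zeros. So Theorem~\ref{th:main} applies with $c=C_{lb}$.
\end{proof}

\section{Probability of low lying eigenvalues}\label{s:probability}

Now let $\rho=\kappa\omega$, where the $\omega_j$ are non-trivial i.i.d.\ random variables in $[0,1]$. Then $m:=\EE\{1-\omega_0\}>0$. Let $C_{\rm LDP}>0$ be any constant such that
\begin{equation}\label{eq:LDP}
\PP\Big(\frac1n\sum_{j=1}^{n}(1-\omega_j)\le\frac m2\Big)\le \mathrm{e}^{-C_{\rm LDP}\,n}\qquad\text{for all }n\in\NN.
\end{equation}
By Hoeffding's inequality \cite{H}, $C_{\rm LDP}=m^2/2$ is one such constant.

\begin{theorem}\label{th:ilse}
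Let $a<\pi^3/32$ and $\gamma>8$. Take $\delta$ from Theorem~\ref{th:main} with $c=C_{lb}$, and put $\tilde C:=\sqrt{2l/(mC_{lb})}$. For $N\ge N_1:=(9\tilde Cl^2/\delta)^{4\gamma/(\gamma-8)}$ the interval
\[
I_N:=\Big[\tilde CN^{-1/4},\ \frac{\delta}{9}\,l^{-2}N^{-2/\gamma}\Big]
\]
is non-empty, and every $\kappa\in I_N$ satisfies
\[
\PP\Big(\lambda(\kappa\omega,N)-\lambda^{\per}(\kappa)\le N^{-1/2}\Big)\le N^{1-1/\gamma}\,\mathrm{e}^{-C_{\rm LDP}N^{1/\gamma}}.
\]
\end{theorem}

After renaming $\delta/9$ as $\delta$, this contains \cite[Theorem 3.1]{BV13}. There $\gamma>22$, and the right endpoint of the interval is $\delta l^{-11/2}N^{-11/(2\gamma)}$.

\section{Comparison with the perturbative proofs}\label{s:comparison}

\begin{enumerate}[(i)]
\item
In \cite{BV13} the eigenvalue is characterized by an equation of Birman--Schwinger type, which is then expanded. This requires an asymptotic expansion of the periodic ground state in $C^3$, the location of the second eigenvalue, and Sobolev estimates for the reduced resolvent and its dependence on $\kappa$. Here all of this is replaced by the exact identity \eqref{eq:split} and by the a priori bounds of Lemma~\ref{l:periodic}.
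\item
The sign of the leading term is found in \cite{BV13} by solving two boundary value problems with Fourier series. We solve neither. The Cauchy--Schwarz inequality takes the place of one, and a trial function built from $g(\xi_1)\sin2\xi_2$ takes the place of the other.
\item
For abstract perturbations which lower the spectral bottom quadratically, \cite[Theorem 2.5]{BTV} gives a bound of the shape \eqref{eq:main}. It concerns a fixed cell, large $N$, and couplings of order $N^{-4}$. It assumes a second order expansion of the Robin coefficient, and the positivity of a constant defined through a periodic and a Neumann corrector problem. To obtain Corollary~\ref{c:BV} from it, one would still have to verify the expansion, estimate that constant, and control the dependence on $l$. Our argument is much less general, since it uses the geometry of the strip.
\end{enumerate}

\section{Probabilistic estimates: Proof of Theorem \ref{th:ilse}}\label{s:probabilistic-proof}

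We use the bracketing argument of \cite[Section 5]{BV13}, with blocks of unequal length so that every $N$ is covered. The condition $N\ge N_1$ says exactly that $I_N\ne\emptyset$. Put $K:=\lceil N^{1/\gamma}\rceil$. Divide the $N$ cells into $\lfloor N/K\rfloor\le N^{1-1/\gamma}$ blocks $B$ of consecutive cells, with $K\le|B|\le2K-1\le3N^{1/\gamma}$.

The form \eqref{eq:form} is the sum of the corresponding forms of the blocks, because the two boundary terms at each cut cancel. For $\kappa\in I_N$ we have $\kappa\le\delta(l|B|)^{-2}$, so Theorem~\ref{th:main} applies to each block. Since also $C_{lb}\kappa^2/l\ge 2m^{-1}N^{-1/2}$, we obtain
\[
\lambda(\kappa\omega,N)-\lambda^{\per}(\kappa)\ge\frac2m\,N^{-1/2}\,\min_B\frac1{|B|}\sum_{j\in B}(1-\omega_j).
\]
If the left side is at most $N^{-1/2}$, then one of the block averages is at most $m/2$. Summing \eqref{eq:LDP} over the blocks completes the proof. \qed

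\section{Quadratic forms in the straightened strip}\label{s:forms}

Theorem~\ref{th:main} is trivial for $\kappa=0$, so let $\kappa>0$. We set
\[
\eps_j:=\kappa-\rho_j\in[0,\kappa],\qquad \eta:=\kappa L^2,\qquad q:=\frac{64\,\|g'\|^2}{9(\pi^2+3a^2)}.
\]
As $\|g'\|^2\le a\le6/5$, we have $\beta\|g'\|^2=2q-\|g'\|^2<q<1$. Thus $\kappa\le\kappa l^2\le\eta\le\delta_0$, and we may take $\eta$ to be smaller than any given absolute constant. From now on $C$, and the constants implied by $\Odr$, are absolute. Integrals and norms of functions of $\xi$ are taken over $\Pi_N$ with respect to $\mathrm{d}\xi$, unless another domain is indicated, and $\|\cdot\|$ is the $L_2$-norm.

In the coordinates \eqref{eq:coordinates} the Euclidean metric is $J_\rho^2\di\xi_1^2+\mathrm{d}\xi_2^2$, where
\begin{equation}\label{eq:J}
J_\rho:=\sqrt{1+(G')^2}-\xi_2\theta_\rho',\qquad \|J_\rho-1\|_{C^2}\le C\kappa .
\end{equation}
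For $\xi_1\in l\ZZ$ we have $\theta_\rho=0$ and $J_\rho=1$. On the cell $Q_j:=(jl,(j+1)l)\times(0,\pi)$, the mean value theorem in the variable $\rho_j$ gives
\begin{equation}\label{eq:differences}
|J_\rho-J_\kappa|\le C\eps_j,\qquad
\theta_\kappa-\theta_\rho=\eps_jg_j'\,\big(1+\Odr(\kappa^2)\big),\qquad
|\theta_\kappa-\theta_\rho|\le\eps_j|g_j'| .
\end{equation}
The case $\rho=0$ shows that $\theta_\kappa=\kappa g_j'\,(1+\Odr(\kappa^2))$ there.

Let $V_N$ be the space of real functions in $H^1(\Pi_N)$ which vanish for $\xi_2\in\{0,\pi\}$. With $\p_i:=\p/\p\xi_i$ and $\tau:=1-\lambda^{\per}(\kappa)$, define on $V_N$
\begin{align*}
E_\rho(u,v)&:=\int\Big(J_\rho^{-1}\,\p_1u\,\p_1v+J_\rho\,(\p_2u\,\p_2v-uv)\Big),\\
F_\rho(u,v)&:=E_\rho(u,v)+\tau\int J_\rho uv-\int h(\xi_2)\,\p_1(uv).
\end{align*}
We write $E_\rho[u]:=E_\rho(u,u)$ and $F_\rho[u]:=F_\rho(u,u)$. The last term of $F_\rho[u]$ is the boundary term of \eqref{eq:form}, written as an integral over $\Pi_N$. Hence
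\begin{equation}\label{eq:Rayleigh}
\lambda(\rho,N)-\lambda^{\per}(\kappa)=\inf_{0\ne u\in V_N}\frac{F_\rho[u]}{\int J_\rho u^2}.
\end{equation}

\section{Deterministic lower bounds: Preliminaries}\label{s:preliminaries}

Let $\chi(\xi_2):=\sqrt{2/\pi}\,\sin\xi_2$. Both $\chi$ and $\chi'$ have norm one in $L_2(0,\pi)$.

\begin{lemma}\label{l:identity}
Every $u\in V_N$ satisfies
\begin{equation}\label{eq:key}
E_\rho(\chi,u)=-\int\theta_\rho\chi'\,\p_1u,\qquad
E_\rho[\chi+u]=E_\rho[u]-2\int\theta_\rho\chi'\,\p_1u .
\end{equation}
Every $w\in V_N$ with $\int w\chi=0$ satisfies
\begin{equation}\label{eq:gap}
\|\p_1w\|^2\le E_0[w],\qquad \|w\|_{H^1}^2\le3L^2E_0[w],\qquad E_\kappa[w]\ge(1-C\eta)E_0[w].
\end{equation}
\end{lemma}

\begin{proof}
Since $\p_2(J_\rho\chi')+J_\rho\chi=-\theta_\rho'\chi'$, an integration by parts in $\xi_2$ gives $E_\rho(\chi,u)=\int\theta_\rho'\chi'u$. This equals $-\int\theta_\rho\chi'\p_1u$, because $\theta_\rho(0)=\theta_\rho(L)=0$. In particular $E_\rho[\chi]=0$, and the second identity follows.

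The first inequality in \eqref{eq:gap} holds because $\|\p_2w\|\ge\|w\|$. The form $E_0$ has the eigenfunctions $\cos(\pi k\xi_1/L)\sin n\xi_2$, $k\ge0$, $n\ge1$, with eigenvalues $(\pi k/L)^2+n^2-1$. Hence $\|w\|^2\le L^2E_0[w]$, and $\|w\|_{H^1}^2=E_0[w]+2\|w\|^2\le3L^2E_0[w]$. Finally, $|E_\kappa[w]-E_0[w]|\le C\kappa\|w\|_{H^1}^2$ by \eqref{eq:J}.
\end{proof}

We regard $\psi$ as a function of $\xi$, normalize it by $\int_{\Pi_1}\psi\chi=l$, and put $\phi:=\psi-\chi$. Then $\phi$ is periodic, and orthogonal to $\chi$ on each cell.

\begin{lemma}\label{l:periodic}
The periodic ground state satisfies
\begin{gather}
0\le\tau l\le C\kappa^2,\qquad \|\p_1\phi\|_{L_2(\Pi_1)}\le C\kappa,\qquad \|\phi\|_{H^1(\Pi_1)}\le Cl\kappa,\label{eq:apriori}\\
\int_{\Pi_1}g'\chi'\,\p_1\phi\ge q\kappa-C\kappa^2,\label{eq:gain}\\
\sup|h|\le Cl\kappa.\label{eq:h}
\end{gather}
Moreover, $F_\kappa(\psi,v)=0$ for all $v\in V_N$.
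\end{lemma}

\begin{proof}
Until the last step we take $N=1$. The number $-\tau$ is the minimum of $E_\kappa[v]/\int J_\kappa v^2$ over periodic $v\in V_1$, and it is attained at $\psi$. Put $X:=\int\theta_\kappa\chi'\,\p_1\phi$.

\emph{A priori bounds.} From $E_\kappa[\chi]=0$ we get $\tau\ge0$, that is, $E_\kappa[\chi+\phi]\le0$. By Lemma~\ref{l:identity} and the Cauchy--Schwarz inequality,
\[
\tfrac12E_0[\phi]\le E_\kappa[\phi]\le2X\le2\kappa\|g'\|\,E_0[\phi]^{1/2}.
\]
Thus $E_0[\phi]$ and $X$ are $\Odr(\kappa^2)$. Next we test the eigenvalue equation with $\chi$. By \eqref{eq:key}, and since $\psi\chi\ge0$,
\begin{equation}\label{eq:X}
X=-E_\kappa(\chi,\psi)=\tau\int J_\kappa\psi\chi=\tau l\,\big(1+\Odr(\kappa)\big).
\end{equation}
Together with \eqref{eq:gap} this proves \eqref{eq:apriori}.

\emph{The trial function.} Let $\chi_2(\xi_2):=\sqrt{2/\pi}\,\sin2\xi_2$ and
\[
v:=\chi+t\kappa\,g\chi_2,\qquad t:=\frac{8\pi}{3(\pi^2+3a^2)}.
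\]
We have $\int_0^\pi\chi'\chi_2\di\xi_2=8/(3\pi)$ and $E_0[g\chi_2]=\|g'\|^2+3\|g\|^2$. Also $\|g\|\le\frac a\pi\|g'\|$, since $g$ is supported in $[0,a]$. So \eqref{eq:key} gives
\[
-\tau\int J_\kappa v^2\le E_\kappa[v]\le\kappa^2\|g'\|^2\Big(t^2\Big(1+\frac{3a^2}{\pi^2}\Big)-\frac{16\,t}{3\pi}\Big)+C\kappa^3=-q\kappa^2+C\kappa^3 .
\]
Here $\int J_\kappa v^2=l(1+\Odr(\kappa))$, so by \eqref{eq:X} the left side is $-X+\Odr(\kappa^3)$. Hence $X\ge q\kappa^2-C\kappa^3$. As $X=\kappa\int g'\chi'\,\p_1\phi+\Odr(\kappa^4)$, we obtain \eqref{eq:gain}.

\emph{The boundary condition.} Let $\cL:=\p_1J_\kappa^{-1}\p_1+\p_2J_\kappa\p_2+(1-\tau)J_\kappa$ and $R_r:=(s-r,s+r)\times(0,\pi)$, $s\in\RR$. By \eqref{eq:J}, $\cL$ is uniformly elliptic and its coefficients are uniformly bounded in $C^2$. We use the local Schauder estimate at a flat Dirichlet boundary (see \cite[Chapters 6, 8 and 9]{GT}, in particular Corollary 6.7 and Theorem 8.25). It states that if $f\in H^1(R_2)$ vanishes for $\xi_2\in\{0,\pi\}$ and $\cL f\in C^1(\overline{R_2})$, then $f\in C^2(\overline{R_1})$ and
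\[
\|f\|_{C^2(\overline{R_1})}\le C\big(\|f\|_{L_2(R_2)}+\|\cL f\|_{C^1(\overline{R_2})}\big).
\]
On the whole strip $\cL\psi=0$, so $\cL\phi=\theta_\kappa'\chi'+\tau J_\kappa\chi$, which is $\Odr(\kappa)$ in $C^1$. Since $R_2$ meets at most five cells, \eqref{eq:apriori} yields $\|\phi\|_{C^2}\le Cl\kappa$. Both $\phi$ and $\p_1\phi$ vanish for $\xi_2\in\{0,\pi\}$, and therefore $|\phi|+|\p_1\phi|\le Cl\kappa\,\chi$. As $h$ is the value of $\p_1\phi/(\chi+\phi)$ at $\xi_1=0$, this proves \eqref{eq:h}.

Finally, for any $N$, multiply $\cL\psi=0$ by $v\in V_N$ and integrate by parts over $\Pi_N$. At both ends $J_\kappa=1$ and $\p_1\psi=h\psi$, so the result is $F_\kappa(\psi,v)=0$.
\end{proof}

\section{Deterministic lower bounds: Proof of Theorem \ref{th:main}}\label{s:proof}

By density and homogeneity, it suffices to bound the quotient in \eqref{eq:Rayleigh} for $u\in V_N$ with $\int u\chi=L$. Write
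\[
u=\psi+w=\chi+z,\qquad z=\phi+w.
\]
Then $w$ and $z$ are orthogonal to $\chi$. We estimate everything in terms of the two numbers
\[
S:=\Big(\kappa\sum_{j=0}^{N-1}\eps_j\Big)^{1/2},\qquad W:=E_0[w]^{1/2}.
\]
Lemma~\ref{l:periodic} gives $F_\kappa[u]=F_\kappa[w]$. The terms containing $h$ cancel in $F_\rho-F_\kappa$. Hence \eqref{eq:key} yields
\begin{equation}\label{eq:split}
F_\rho[u]=F_\kappa[w]+2\int(\theta_\kappa-\theta_\rho)\chi'\,(\p_1\phi+\p_1w)
+\Big(E_\rho[z]-E_\kappa[z]+\tau\int(J_\rho-J_\kappa)u^2\Big).
\end{equation}

For the first term, $\tau\ge0$, \eqref{eq:gap} and \eqref{eq:h} give
\[
F_\kappa[w]\ge E_\kappa[w]-2\sup|h|\,\|w\|\,\|\p_1w\|\ge(1-C\eta)W^2 .
\]
In the second term we use \eqref{eq:differences}. Applying \eqref{eq:gain} and \eqref{eq:apriori} on each cell, we get
\[
\int(\theta_\kappa-\theta_\rho)\chi'\,\p_1\phi\ge\sum_{j=0}^{N-1}\eps_j\,(q\kappa-C\kappa^2)\ge(q-C\eta)S^2,
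\]
while the Cauchy--Schwarz inequality and $\eps_j\le\kappa$ give
\[
\Big|\int(\theta_\kappa-\theta_\rho)\chi'\,\p_1w\Big|\le\|g'\|\Big(\sum_{j=0}^{N-1}\eps_j^2\Big)^{1/2}\|\p_1w\|\le\|g'\|\,SW .
\]
By \eqref{eq:differences}, \eqref{eq:apriori} and \eqref{eq:gap}, the modulus of the last bracket in \eqref{eq:split} is at most
\[
C\sum_{j=0}^{N-1}\eps_j\Big(\|\phi\|_{H^1(Q_j)}^2+\|w\|_{H^1(Q_j)}^2+\tau l\Big)\le C\kappa l^2S^2+C\kappa\|w\|_{H^1}^2\le C\eta\,(S^2+W^2).
\]
For the denominator in \eqref{eq:Rayleigh}, note that $\|u\|^2=L+\|z\|^2\le L+CLl\kappa^2+CL^2W^2$ and $S^2/L\le\kappa^2$. With \eqref{eq:J} this gives
\[
\frac{S^2}{L}\int J_\rho u^2\le S^2+C\eta\,(S^2+W^2).
\]

Collecting these estimates, and recalling that $0\le c<1$, we find
\[
F_\rho[u]-c\,\frac{S^2}{L}\int J_\rho u^2\ \ge\ W^2-2\|g'\|\,SW+(2q-c)S^2-C\eta\,(S^2+W^2).
\]
The first three terms on the right are a quadratic form in $(W,S)$. Its determinant is $d:=\beta\|g'\|^2-c>0$ and its trace lies in $(0,3)$, so it is at least $\frac d3(S^2+W^2)$. By hypothesis $\eta\le\delta_0d$. Hence the right side is non-negative once $\delta_0\le1/(3C)$. In view of \eqref{eq:Rayleigh}, this is \eqref{eq:main}. \qed

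\end{document}
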